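\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\minus}{\smallsetminus}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\newtheoremstyle{sta}{}{}{\itshape}{\parindent}{\itshape}{.\ ---}{.5em}
  {\thmname{#1}\upshape\thmnumber{ \textbf{(#2)}}}
\newtheoremstyle{rem}{}{}{}{\parindent}{\itshape}{.\ ---}{.5em}
  {\thmname{#1}\upshape\thmnumber{ \textbf{(#2)}}}
\theoremstyle{sta}
\newtheorem{theorem}{Theorem}[section]
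\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{rem}
\newtheorem{remarks}[theorem]{Remarks}

\title[Sheaves constructible along a given stratification]
{The derived category of sheaves constructible along a given stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Throughout, $k$ is a field of characteristic $p>0$ which is algebraically closed or finite, and a variety is a reduced separated $k$-scheme of finite type. Fix a prime $\ell\ne p$ and a coefficient ring $\Lambda$, which may be a finite ring killed by a power of $\ell$, a finite extension $E$ of $\QQ_\ell$, or the ring of integers $R_E$.

By a stratification $S$ of a variety $X$ we mean a chain of closed subvarieties $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_m=X$; its strata are the $U_t:=X_t\minus X_{t-1}$. Write $\Sh_S(X)$ for the abelian category of constructible $\Lambda$-sheaves that are lisse on every stratum, and $D_S(X)$ for the triangulated category of bounded constructible complexes with cohomology in $\Sh_S(X)$. Call $S$ \emph{principal} if $X$ is covered by affine open sets, each a union of strata, on which every $X_{t-1}$ is the zero set in $X_t$ of a single function.

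\begin{theorem}\label{th:main}
Let $S$ be a principal stratification of $X$. If $\Lambda$ is not finite, suppose that the strata are smooth. Then the realization functor
\[ D^b(\Sh_S(X))\longrightarrow D_S(X) \]
is an equivalence.
\end{theorem}

Nothing is assumed about the singularities of the closures of the strata, about the way they meet, or about ramification.

\begin{remarks}\label{rem:intro}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Any functions $f_1,\dots,f_r$ on an affine variety define a principal stratification, whose strata are the sets $U_I$ where exactly the $f_i$ with $i\in I$ vanish: list the sets $I$ by decreasing size and use the functions $\prod_{i\notin I}f_i$. So do any sections without common zero of an ample line bundle on a projective variety.

\item The corresponding statement for the category of \emph{all} constructible sheaves is due, in the $\ell$-adic setting, to Nori~\cite{Nori} in characteristic $0$ and to Barrett~\cite{Barrett} in characteristic $p$. Their proofs pass to finer stratifications, which depend on the sheaves at hand. Theorem~\ref{th:main} says that in characteristic $p$ one can stay with $S$. It contains their statement for $p>0$, since every stratification has a principal refinement with smooth strata.\footnote{Fix a finite affine open cover $X^\alpha$. Let $Z\subset X$ be closed, with a generic point $\eta$. Choose a smooth irreducible affine open $U\subset Z$ around $\eta$, lying in one of the given strata and in each $X^\alpha$ that contains $\eta$; it misses the other $X^\alpha$. For each $X^\alpha\ni\eta$ choose a principal open subset of $Z\cap X^\alpha$ containing $\eta$ and contained in $U$. The intersection of these is principal in each such $Z\cap X^\alpha$. Remove it from $Z$ and use noetherian induction.}

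\item For $X$ affine with a single stratum and $\Lambda$ finite, one recovers the $\ell$-primary part, for varieties over $k$, of Achinger's theorem that affine $\FF_p$-schemes are $K(\pi,1)$ \cite[1.1.1]{Achinger}. For $X$ smooth, affine and connected one gets an $\ell$-adic form of that theorem: the lisse complexes on $X$ form the derived category of finite-dimensional continuous $E$-representations of $\pi_1(X)$. In particular every class in $H^q(X,E)$, $q>0$, is a cup product of $q$ classes of degree one with lisse coefficients.

\item The $\ell$-adic form is not a formal consequence of the finite one. Indeed, Achinger's theorem needs no smoothness, whereas we show in \S\ref{sec:singular} that its $\ell$-adic form fails for a normal affine surface over a finite field. With one stratum, theorem~\ref{th:main} also fails for $\PP^1$, and in characteristic $0$ for the affine quadric surface; both are simply connected and have $H^2\ne0$. We do not know whether it would be enough to ask that the strata be affine, nor whether smoothness is needed when $k$ is algebraically closed.
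\end{enumerate}
\end{remarks}

Let $H$ be an additive functor on the lisse sheaves on some variety. A class $c\in H(\F)$ is \emph{effaceable} if it is killed by a monomorphism $\F\into\F'$ of \emph{lisse} sheaves, and $H$ is effaceable if all its classes are. Theorem~\ref{th:main} is deduced in \S\ref{sec:main} from the following.

\begin{theorem}\label{th:efface}
Let $\Lambda$ be $\FF_\ell$ or $E$. Let $f$ be a function on an affine variety $Y$ and $j:U\into Y$ the locus $f\ne0$. If $\Lambda=E$, suppose that $U$ is smooth. Then the functor $\F\mapsto H^q(Y,j_!\F)$ on lisse sheaves on $U$ is effaceable for $q\ge2$.
\end{theorem}

The difficulty lies in the classes that come from the punctured tubular neighborhood of $Y\minus U$. They have to be killed by sheaves that are lisse on all of $U$, which is a local-to-global problem of the kind solved for $\Gm$ by Katz and Gabber~\cite{Katz}. Nori's construction does not serve, since it creates singularities along the discriminant of a projection. Our first step is to kill such a class at the generic points of the boundary, using covers of Abhyankar's type. The class then has support of codimension two. As in Quillen's proof of Gersten's conjecture~\cite{Quillen}, this support can be made finite over the base of a fibration in lines, and the class descends to the base. For the induction to go on, the fibration must respect the boundary and have lisse direct image. This calls for a variant of Achinger's Bertini theorem, with which we begin.

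Until the last step of \S\ref{sec:main}, $\Lambda$ is $\FF_\ell$ or $E$. Direct images are derived. When $k$ is finite we may enlarge it in order to efface a cohomology class: if $\nu$ denotes extension of the base field and $\nu^*\F\into\G$ kills $\nu^*c$, then $\F\into\nu_*\G$ kills $c$.

\section{On Achinger's Bertini theorem}
Let $x=(x_1,\dots,x_n)$ and $z$ be the coordinates on $\A^{n+1}$. Let $\pi(x,z)=x$, and let $e:\A^n\to\A^{n+1}$ be the zero section. Say that a lisse sheaf $\F$ on $\A^{n+1}$ is \emph{aligned} if the cohomology sheaves of $\pi_*\F$ are lisse and vanish outside degrees $0$ and $1$.

Achinger~\cite{Achinger} aligns any $\F$ by composing a general linear automorphism with a quadratic one, and Barrett~\cite[2.1]{Barrett} proves this directly from the theory of singular support. Following their method, we show that the automorphisms
\[ g_{a,b}(x,z)=(x+az^2+bz,\ z),\qquad a,b\in\A^n, \]
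already suffice. Unlike a general linear map, these preserve the partial compactification used in \S\ref{sec:boundary}.

\begin{proposition}\label{prop:bertini}
Let $\F$ be lisse on $\A^{n+1}$. Then $g_{a,b}^*\F$ is aligned for all closed points $(a,b)$ in a dense open subset of $\A^{2n}$.
\end{proposition}

\begin{proof}
If $\Lambda=E$, choose a lattice $\F_0$ in $\F$. If $\F_0/\ell$ is aligned, then so are all $\F_0/\ell^r$, and hence $\F$. So let $\Lambda=\FF_\ell$. Put $g=g_{a,b}$. By Poincar\'e duality
\[ \pi_*g^*\F=R\mathcal Hom\bigl(\pi_!g^*\F^\vee(1)[2],\Lambda\bigr), \]
and $\pi_!g^*\F^\vee$ lies in degrees $1$ and $2$. It is therefore enough to make the latter complex lisse.

Let $W=\A^n\times\A^1$ have coordinates $(w,u)$. Identify its open set $u\ne0$ with the open set $z\neq 0$ of $\A^{n+1}$ by $u=1/z$, $w=x/z^2$. Let $\G$ be the extension by zero of $\F^\vee$ to $W$, and $C\subset T^*W$ its singular support. Over $u\ne0$ it lies in the zero section, and $\dim C\le n+1$ by Beilinson's theorem \cite[1.3]{Beilinson}. So for general $a$ the fiber $C_{(a,0)}$ lies in a finite union of lines. Consider the condition
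\[ (*)\qquad\text{no nonzero covector in $C_{(a,0)}$ annihilates the vector $(b,1)$.} \]
It is open in $(a,b)$ because $C$ is closed and conical, and by what was just said it holds somewhere. Suppose that it holds.

Write $\bar\pi:\A^n\times\PP^1\to\A^n$ for the projection and $\bar\jmath$ for the inclusion of $\A^{n+1}$ in $\A^n\times\PP^1$. On the chart $z\ne0$ of $\A^n\times\PP^1$, with coordinates $(x,u)$, the map $g$ extends to
\[ \kappa(x,u)=(a+bu+xu^2,\ u)\in W, \]
and $\kappa^*\G=\bar\jmath_!g^*\F^\vee$ there. At a point $(x,0)$ a covector $\xi\in C_{(a,0)}$ pulls back to $\xi(b,1)\,du$. By $(*)$, this comes from the base of $\bar\pi$ only if $\xi=0$. Thus the pair $(\kappa,\bar\pi)$ is $C$-transversal. By the definition of singular support, $\bar\pi$ is locally acyclic relative to $\bar\jmath_!g^*\F^\vee$ on this chart, and it is plainly so on $\A^{n+1}$. As $\bar\pi$ is proper, $\pi_!g^*\F^\vee$ is lisse.
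\end{proof}

The next statement is a variant of Nori's construction \cite[2.2]{Nori} that stays within lisse sheaves.

\begin{proposition}\label{prop:nori}
Let $\F$ be aligned and let $e^*\F\into\G$ be a monomorphism of lisse sheaves on $\A^n$. There is a monomorphism of lisse sheaves $\F\into\mathcal C$ such that $\pi_*\mathcal C=\G$ and the induced map $\pi_*\F\to\G$ is the composition $\rho:\pi_*\F\to e^*\F\to\G$.
\end{proposition}

\begin{proof}
Put $K=\pi_*\F$ and let $\epsilon:\pi^*K\to\F$ be the counit. The kernel of $H^0(\epsilon)$ is a lisse subsheaf of $\pi^*H^0K$, so it is pulled back from $\A^n$. It is zero, because $\pi_*\epsilon$ is an isomorphism. Restricting along $e$, we see that $H^0(\rho)$ is injective. Set
\[ \mathcal C:=\Cone\bigl((\epsilon,-\pi^*\rho):\pi^*K\to\F\oplus\pi^*\G\bigr). \]
As $K$ is lisse and lies in degrees $0$ and $1$, the long exact sequence shows that $\mathcal C$ is a lisse sheaf and that $\F\to\mathcal C$ is injective. Since $\pi_*\pi^*$ is the identity, $\pi_*\mathcal C$ is the cone of $(1,-\rho):K\to K\oplus\G$, and $(\rho,1)$ identifies this cone with $\G$.
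\end{proof}

\begin{corollary}\label{cor:An}
The functor $H^q(\A^n,-)$ is effaceable for $q>0$.
\end{corollary}

\begin{proof}
On any variety, a class of degree one is killed by the extension that it classifies. This settles the case $n=0$. Let $c\in H^q(\A^{n+1},\F)=H^q(\A^n,\pi_*\F)$. By \eqref{prop:bertini} we may suppose $\F$ aligned. By induction there is a monomorphism $e^*\F\into\G$ killing $e^*c$, and then $\F\into\mathcal C$ kills $c$.
\end{proof}

\section{On covers of Nagata and Abhyankar}
Noether normalization can be carried out by adding $p$-th powers, which leaves differentials unchanged. This idea is taken from Achinger~\cite{Achinger}; see also Kedlaya~\cite{Kedlaya}. We need to keep track of what is added.

\begin{lemma}\label{lem:nagata}
Let $A$ be a finitely generated $k$-algebra of dimension $\le n$ which is finite over the subalgebra generated by $x_1,\dots,x_n,y_1,\dots,y_r$. There are polynomials $P_i$ over $\FF_p$, without constant term, such that $A$ is finite over $k[x_1',\dots,x_n']$, where $x_i'=x_i+P_i(y)^p$.

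Suppose given a second algebra $\bar A$ of dimension $\le n-1$, finite over the subalgebra generated by elements $\bar x_2,\dots,\bar x_n,\bar y_1,\dots,\bar y_r$. Then the $P_i$ can be chosen so that $\bar A$ is also finite over the subalgebra generated by the $\bar x_i+P_i(\bar y)^p$, $i\ge2$.
\end{lemma}

\begin{proof}
Let $r>0$ and put $(v_1,\dots,v_{n+r-1})=(x_1,\dots,x_n,y_1,\dots,y_{r-1})$. For reasons of dimension there is a nontrivial polynomial relation $R(v,y_r)=0$. Let $d$ be a positive power of $p$ exceeding $\deg R$, and put $v_i'=v_i+y_r^{d^i}$. When $R$ is rewritten in terms of $v'$ and $y_r$, distinct monomials have distinct degrees in $y_r$. So $y_r$ is integral over $k[v']$, and $A$ is finite over $k[v']$. In $\bar A$ there is a relation not involving the first variable, and the same substitution serves for it if $d$ is large. Now use induction on $r$.
\end{proof}

\begin{lemma}\label{lem:nbhd}
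Let $Z\subset\A^N$ be a closed subvariety. If $Z$ is smooth, it is a retract of an affine \'etale neighborhood $W$ of $Z$ in $\A^N$. For any $Z$, a lisse $\FF_\ell$-sheaf on $Z$ extends to a lisse sheaf on some affine \'etale neighborhood.
\end{lemma}

\begin{proof}
Maps from $Z$ to a smooth affine variety extend to the henselization of $\A^N$ along $Z$ (\cite{Elkik}, \cite[07M7]{Stacks}), and so do finite \'etale covers of $Z$ \cite[09ZS]{Stacks}. Both then descend to an \'etale neighborhood.
\end{proof}

Abhyankar's cover $y\mapsto y^{-1}+y^p$ of the affine line leads to \'etale neighborhoods of a stratum that are finite over all the other strata.

\begin{proposition}\label{prop:cover}
Let $U_t$ be a stratum of a principal stratification of $X$, and $\LL$ a lisse sheaf on $U_t$. If $\Lambda=E$, suppose that $U_t$ is smooth. There are an affine variety $V$, an \'etale map $a:V\to X$ and a section $\sigma:U_t\to V$ of $a$ over $U_t$ such that
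\begin{enumerate}[label=(\roman*)]
\item $a$ is finite over each stratum, and its image misses $X_{t-1}$;
\item each $a^{-1}(U_u)$ is the nonvanishing locus of a function on $a^{-1}(X_u)$;
\item $\LL=\sigma^*\M$ for a lisse sheaf $\M$ on $V$, and $\sigma$ has a retraction if $U_t$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an affine open $X'\supset U_t$ which is a union of strata, and functions $f_u$ on $X'$ cutting out $X_{u-1}\cap X'$ in $X_u\cap X'$. Define $V_0\subset X'\times\Gm$ by the equation
\[ y^{-1}+\sum_{u\ge t}f_u\,y^{p(u-t)}=0. \]
The derivative in $y$ is the unit $-y^{-2}$, so $V_0$ is \'etale over $X'$. It is empty over $X_{t-1}$. Over a stratum $U_u\subset X'$ with $u\ge t$, it is given by
\[ 1+f_ty+\dots+f_uy^{1+p(u-t)}=0 \]
with $f_u$ invertible. So it is finite there, of degree one if $u=t$. Thus $V_0$ satisfies (i) and (ii) and contains $U_t$ as a closed subvariety.

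Embed $V_0$ in $\A^N$, with coordinates $x_i$, and let $W$ be a neighborhood of $U_t$ given by \eqref{lem:nbhd}. The ring $\OO(W)$ is generated by the $x_i$ and finitely many functions $y_j$ vanishing on $U_t$. By \eqref{lem:nagata} we get a finite \'etale map $x':W\to\A^N$ that agrees with $x$ on $U_t$. Take for $V$ the preimage of $V_0$ under $x'$.
\end{proof}

\section{Effacing cohomology along the boundary}\label{sec:boundary}
We shall use the following remark repeatedly.

\begin{lemma}\label{lem:adjoint}
Let $\Phi$ be a functor between categories of lisse sheaves which is a composition of pullbacks and direct images along finite \'etale maps and of tensor products with lisse sheaves. If $c\in H(\Phi\F)$ is effaceable for $H$, then it is effaceable for $H\circ\Phi$.
\end{lemma}

\begin{proof}
The functor $\Phi$ has an exact left adjoint $\Psi$. Let $\Phi\F\into\G$ kill $c$. Push out $\Psi\Phi\F\into\Psi\G$ along the counit to get $\F\into\F'$. Then $\Phi\F\to\Phi\F'$ factors through $\G$.
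\end{proof}

\begin{lemma}\label{lem:etale}
If $U$ is affine and \'etale over $\A^n$, then $H^q(U,-)$ is effaceable for $q>0$.
\end{lemma}

\begin{proof}
By \eqref{lem:nagata} there is a finite \'etale map $\phi:U\to\A^n$. Apply \eqref{cor:An} and \eqref{lem:adjoint} with $\Phi=\phi_*$.
\end{proof}

For an open immersion $j$ with complement $i:\partial\into Y$, put
\[ L:=i^*j_*=i^!j_![1]. \]
Our model is the following partial compactification of $\A^n$, for $n\ge1$:
\[ Y_n=\PP^1\times\A^{n-1}\supset\A^n,\qquad \partial_n=\{\infty\}\times\A^{n-1}. \]

\begin{lemma}\label{lem:generic}
Let $\F$ be lisse on $\A^n$ and $c\in H^q(\partial_n,L\F)$, $q>0$. There are a monomorphism $\F\into\F'$ of lisse sheaves on $\A^n$ and a dense open $Z\subset\partial_n$ such that $c$ vanishes in $H^q(Z,L\F')$.
\end{lemma}

\begin{proof}
The map $\tau\mapsto\tau^{-1}+\tau^p$ makes $Y:=\A^1\times\partial_n$ an \'etale neighborhood of $\partial_n=\{\tau=0\}$ in $Y_n$, and $U:=\Gm\times\partial_n$ is finite over $\A^n$. By \eqref{lem:adjoint} we may work with lisse sheaves on $U$ instead of $\A^n$.

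\textsc{Step 1.} The geometric generic stalk of $L\F$ is $R\Gamma(I,\F)$, where $I$ is the inertia group along $\partial_n$. This group is an extension of $\ZZ_\ell(1)$, with generator $\gamma$, by a group $I'$ of order prime to $\ell$. So the stalk is the complex $\gamma-1:M\to M$ in degrees $0$ and $1$, where $M=\F^{I'}$.

As in \cite{Glue}, we use an increasing sequence $\Lambda=\mathcal U_0\subset\mathcal U_1\subset\cdots$ of lisse sheaves on $\Gm$. If $\Lambda=E$, then $\mathcal U_r$ is the $r$-th symmetric power of the Kummer extension of $E(-1)$ by $E$. If $\Lambda=\FF_\ell$, it is the direct image of $\Lambda$ under the $\ell^r$-th power map. In both cases $I'$ acts trivially on the union $\mathcal U_\infty$, and $\gamma-1$ is surjective and locally nilpotent on it. Then $\gamma-1$ is surjective on $M\otimes\mathcal U_\infty$; to see this, treat separately the part of $M$ where $\gamma-1$ is nilpotent and the part where it is invertible.

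Hence, for $r$ large, the monomorphism $\F\into\F_1:=\F\otimes\tau^*\mathcal U_r$ is zero on $H^1(I,-)$. Choose a dense open $Z=\{h\ne0\}\subset\partial_n$ on which $L\F$ and $L\F_1$ are lisse. The map $H^1L\F\to H^1L\F_1$ vanishes on $Z$. So the image of $c$ in $H^q(Z,L\F_1)$ comes from a class
\[ c_1\in H^q(Z,\mathcal N),\qquad \mathcal N:=H^0L\F_1|_Z. \]

\textsc{Step 2.} By \eqref{lem:etale}, and \eqref{lem:adjoint} with $\Phi=\mathcal N\otimes-$, there is a monomorphism $\Lambda\into\M$ of lisse sheaves on $Z$ such that $c_1$ vanishes in $H^q(Z,\mathcal N\otimes\M)$.

The chain $\partial_n\minus Z\subset\partial_n\subset Y$ is a principal stratification. Applying \eqref{prop:cover} to its stratum $Z$, we get an \'etale map $a:V\to Y$, finite over $U$, with a section $\sigma$ over $Z$ and a retraction $\varrho:V\to Z$. Since $\varrho^*\M$ is lisse on all of $V$,
\[ \sigma^*L(a^*\F_1\otimes\varrho^*\M)=L\F_1|_Z\otimes\M. \]
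So the monomorphism $a^*\F_1\into a^*\F_1\otimes\varrho^*\M$ on $a^{-1}(U)$ kills the image of $c$ in $H^q(Z,\sigma^*La^*\F_1)=H^q(Z,L\F_1)$. We conclude by \eqref{lem:adjoint}, with $H=H^q(Z,\sigma^*L-)$ and $\Phi=a^*$.
\end{proof}

\begin{proposition}\label{prop:model}
The functor $\F\mapsto H^q(\partial_n,L\F)$ on lisse sheaves on $\A^n$ is effaceable for $q>0$.
\end{proposition}

\begin{proof}
For $n=1$ this is \eqref{lem:generic}. Assume it for $n$, and let $c\in H^q(\partial_{n+1},L\F)$. By \eqref{lem:generic} we may suppose that $c$ comes from a class with support in $D=\{h=0\}\subset\partial_{n+1}$, where $h(x_2,\dots,x_n,z)$ is a nonzero polynomial.

Each $g_{a,b}$ extends to an automorphism of $Y_{n+1}$ that preserves $\partial_{n+1}$. Give the $x_i$ weight $2$ and $z$ weight $1$, and let $h_0$ be the part of $h$ of highest weight. For general $a$, the leading coefficient of $h\circ g_{a,b}$ as a polynomial in $z$ is the nonzero constant $h_0(a_2,\dots,a_n,1)$. In view of \eqref{prop:bertini}, we may therefore suppose that $\F$ is aligned and that the projection
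\[ \pi:Y_{n+1}=Y_n\times\A^1\to Y_n \]
is finite on $D$.

Regard $c$ as an element of
\[ H^{q+1}_{\partial_{n+1}}(Y_{n+1},j_!\F)=H^{q+1}_{\partial_n}(Y_n,\pi_*j_!\F). \]
It comes from $H^{q+1}_D(Y_{n+1},j_!\F)$. As $D$ is proper over $\partial_n$, it comes from $H^{q+1}_{\partial_n}(Y_n,\pi_!j_!\F)$. Now $\pi_!j_!\F=j_!\pi_!\F$ is an extension by zero, so its map to $\pi_*j_!\F$ factors through $j_!\pi_*\F$. Hence $c=\theta(c')$ for some $c'$, where
\[ \theta:H^q(\partial_n,L\pi_*\F)\to H^q(\partial_{n+1},L\F) \]
is the map induced by $j_!\pi_*\F\to\pi_*j_!\F$. This map is functorial in $\F$.

By induction there is a monomorphism $e^*\F\into\G$ that kills the image of $c'$ in $H^q(\partial_n,Le^*\F)$. The monomorphism $\F\into\mathcal C$ of \eqref{prop:nori} then kills $c'$, and hence $c$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:efface}]
Replacing $Y$ by the closure of $U$, we may suppose $\OO(Y)\subset\OO(U)$. Put $\partial=Y\minus U$.

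\textsc{Step 1.} Suppose that $U$ is \'etale over $\A^n$. There is an exact sequence
\[ H^{q-1}(\partial,L\F)\to H^q(Y,j_!\F)\to H^q(U,\F). \]
By \eqref{lem:etale}, it is enough to efface the first term, and we may assume $\partial\ne\emptyset$.

Let $x_1,\dots,x_n$ be \'etale coordinates on $U$. Multiplying them by a power of $f^p$, we make them regular on $Y$. Let $y_1,\dots,y_r$ generate $\OO(Y)$. Then $\OO(U)$ is finite over the subalgebra generated by $x_1+f^{-p},x_2,\dots,x_n$ and the $y_j$. Apply \eqref{lem:nagata} to these elements, with $A=\OO(U)$ and $\bar A=\OO(\partial)$. We obtain a finite \'etale map
\[ \phi=(f^{-p}+h_1,\,h_2,\dots,h_n):U\to\A^n,\qquad h_i\in\OO(Y), \]
such that $(h_2,\dots,h_n)$ is finite on $\partial$.

The map $\phi$ extends to a quasi-finite map $Y\to Y_n$, under which the preimage of $\partial_n$ is $\partial$. By Zariski's main theorem, $Y$ is a dense open subset of a variety $Y^+$ finite over $Y_n$. As $\phi$ is finite, the preimage of $\A^n$ in $Y^+$ is $U$. As $\partial$ is finite over $\partial_n$, it is open and closed in $Y^+\minus U$. By finite base change, $H^{q-1}(\partial,L\F)$ is thus a direct summand of $H^{q-1}(\partial_n,L\phi_*\F)$, functorially in $\F$. Now apply \eqref{prop:model} and \eqref{lem:adjoint}.

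\textsc{Step 2.} In general, let $c\in H^q(Y,j_!\F)$. It suffices to show that $(Y,f,\F,c)$ is pulled back, along some map $Y\to Y'$, from data to which step 1 applies.

\emph{Case} $\Lambda=E$: By \eqref{lem:nbhd}, $U$ is a retract of an affine variety $W$ \'etale over an affine space. So $\OO(W)=\OO(U)\oplus J$, where $J$ is the ideal of $U$. Choose $w_1,\dots,w_r\in J$ generating $\OO(W)$ over $\OO(U)$, and let $Y'$ be the spectrum of the subring $\OO(Y)[w_1,\dots,w_r]$. The map $Y'\to Y$ has a section, and the locus $f\ne0$ in $Y'$ is $W$. Pull $\F$ and $c$ back to $Y'$.

\emph{Case} $\Lambda=\FF_\ell$: We adapt the reduction used in \cite{Achinger}, where it is attributed to Gabber. Embed $Y$ in $\A^N$ and lift $f$ to a polynomial. Let $B$ be the henselization of $\OO(\A^N)[1/f]$ along $U$, let $J\subset B$ be the ideal of $U$, and let $B^+\subset B$ be the preimage of $\OO(Y)$. Then
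\[ B^+[1/f]=B,\qquad B^+/J=\OO(Y). \]
The pair $(B^+,J)$ is henselian, since this property depends only on the nonunital ring $J$ \cite[09XI]{Stacks}. The sheaf $\F$ extends to a lisse sheaf $\tilde\F$ on $\Spec B$. By Gabber's theorem~\cite{Gabber}, the cohomology of a torsion sheaf on an affine henselian pair is that of its restriction to the closed subscheme. So $c$ extends to $H^q(\Spec B^+,j_!\tilde\F)$. Finally, $B^+$ is a filtered colimit of reduced finitely generated algebras $A'\ni f$ for which $\Spec A'[1/f]$ is an \'etale neighborhood of $U$. The sheaf and the class descend to some $Y'=\Spec A'$.
\end{proof}

\section{Adapting Nori's theorem to a given stratification}\label{sec:main}
\begin{proof}[Proof of theorem~\ref{th:main}]
By \cite[3.1.16]{BBD}, the realization functor is an equivalence if and only if the following holds:
\begin{itemize}
\item[$(\dagger)$] for $\F,\G\in\Sh_S(X)$ and $q>0$, each $c\in\Hom(\F,\G[q])$ is killed by a monomorphism $\G\into\G'$ in $\Sh_S(X)$.
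\end{itemize}
This is automatic for $q=1$. In the first two steps, $\Lambda$ is $\FF_\ell$ or $E$.

\textsc{Step 1.} Let $U$ be a stratum. It is affine. Theorem~\ref{th:efface} with $f=1$, together with \eqref{lem:adjoint}, shows that
\[ \Hom(\LL,-[q])=H^q(U,\LL^\vee\otimes-) \]
is effaceable for $\LL$ lisse and $q>0$. So the theorem holds for $U$ with a single stratum.

Let $\mathcal D(X)$ be the ind-completion of $D_S(X)$, formed using the usual $\infty$-categorical enhancement \cite{HRS}. Let $\mathcal D(U)$ be the ind-completion of the category of lisse complexes on $U$. The standard $t$-structures extend to these, and their hearts are the ind-completions of the original hearts. Restriction and extension by zero extend to $t$-exact functors.

Call $K\in\mathcal D(U)^{\ge0}$ \emph{injective} if $\Hom(\LL,K[q])=0$ for all lisse sheaves $\LL$ and all $q>0$. We record three facts.

(a) \emph{An injective object lies in the heart.} Write $K=\varinjlim K_\alpha$. By the theorem for $U$, each $K_\alpha$ is a bounded complex of lisse sheaves. If $\mathcal Z$ is its sheaf of $q$-cocycles, $q>0$, the composition $\mathcal Z[-q]\to K_\alpha\to K$ is zero. So $H^qK_\alpha\to H^qK$ is zero, and $H^qK=0$. Thus $\tau^{\ge1}K$ lies in $\mathcal D(U)^{\ge r}$ for every $r$. It receives no nonzero map from a bounded complex, and therefore vanishes.

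(b) \emph{An effaceable functor, extended to ind-objects, vanishes on an injective object $K$.} Indeed, a map $\F\to K$ extends along any monomorphism $\F\into\F'$ of lisse sheaves.

(c) \emph{Every lisse sheaf embeds in an injective object.} The heart is a Grothendieck category, so the sheaf embeds in an object $K$ that is injective in the heart. The argument of (b) shows that the effaceable functors $\Hom(\LL,-[q])$ vanish on $K$.

\textsc{Step 2.} Fix a stratum $U_s$ and an injective $I\in\mathcal D(U_s)$. Restriction $\mathcal D(X)\to\mathcal D(U_s)$ preserves colimits and is $t$-exact, so it has a left $t$-exact right adjoint. Let $J\in\mathcal D(X)^{\ge0}$ be the image of $I$ under this adjoint. Then
\begin{equation}\tag{$\ddagger$}
\Hom(\F,J[q])=\Hom(\F|_{U_s},I[q])=0\qquad(\F\in\Sh_S(X),\ q>0).
\end{equation}
We claim that $J_t:=J|_{U_t}$ is injective for every $t$. By descending induction, assume this for all $u>t$.

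Given a lisse sheaf $\LL$ on $U_t$, take $a:V\to X$ and $\M$ as in \eqref{prop:cover}, and put $\mathcal T:=a_!\M$. This sheaf belongs to $\Sh_S(X)$ and vanishes on $X_{t-1}$, and $\LL$ is a direct summand of $\mathcal T|_{U_t}$. Let $j_u$ be the inclusion of $U_u$ in $X$. For $\F$ lisse on $U_u$ we have
\[ \Hom(\mathcal T,j_{u!}\F[q])=H^q\bigl(a^{-1}(X_u),\,j_!(\M^\vee\otimes a^*\F)\bigr), \]
where $j$ is the inclusion of $a^{-1}(U_u)$. By theorem~\ref{th:efface} and \eqref{lem:adjoint}, this functor of $\F$ is effaceable for $q\ge2$. By (b) it vanishes on $J_u$ when $u>t$.

Let $J'$ be the extension by zero of the restriction of $J$ to $X\minus X_t$. It is an iterated extension of the $j_{u!}J_u$ with $u>t$, so $\Hom(\mathcal T,J'[q])=0$ for $q\ge2$. Since $\mathcal T|_{X_t}$ is the extension by zero of $\mathcal T|_{U_t}$, the localization triangle for $X_t\subset X$ gives an exact sequence
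\[ \Hom(\mathcal T,J[q])\to\Hom(\mathcal T|_{U_t},J_t[q])\to\Hom(\mathcal T,J'[q+1]). \]
For $q>0$ both outer terms vanish, the first by $(\ddagger)$. So $\Hom(\LL,J_t[q])=0$, and the claim is proved. By (a), $J$ lies in the heart of $\mathcal D(X)$.

Now let $c\in\Hom(\F,\G[q])$ with $q>0$. By (c), embed each $\G|_{U_s}$ in an injective object $I^s$, and let $J^s$ be the corresponding ind-sheaf on $X$. The adjoint map $\G\to\bigoplus_sJ^s$ is a monomorphism, as one checks on each stratum, and it kills $c$ by $(\ddagger)$. Its target is a filtered colimit of objects of $\Sh_S(X)$. So it factors through a map $\G\to\G'$ in $\Sh_S(X)$ that kills $c$, and this map is again a monomorphism. This proves $(\dagger)$.

\textsc{Step 3.} It remains to treat $\Lambda$ finite or equal to $R_E$. To prove $(\dagger)$, it is enough to kill $c$ by a monomorphism $\G\into\G'$ together with an epimorphism $\F'\to\F$. Indeed, the image of $c$ in $\Hom(\F,\G'[q])$ then comes from a class of degree $q-1$ on the kernel of $\F'\to\F$, and we can use induction on $q\geq 2$. For $r$ large, $\G$ embeds in $\G/\G_{\rm tors}\oplus\G/\ell^r$. So we may suppose $\G$ torsion free or torsion.

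Let $\G$ be torsion free, with $\Lambda=R_E$. Every $E$-sheaf in $\Sh_S(X)$ has a lattice in $\Sh_S(X)$.\footnote{Start from any constructible lattice $\mathcal P$. For $t=m,m-1,\dots,0$ in turn, choose a lisse lattice $\LL\subset\mathcal P|_{U_t}$ and replace $\mathcal P$ by the kernel of $\mathcal P\to H^0j_{t*}(\mathcal P|_{U_t}/\LL)$.} So by step 2 there is a monomorphism $\G\into\G'$, with $\G'$ torsion free, under which $c$ becomes torsion. Compose it with multiplication by a power of $\ell$.

Let $\G$ be torsion. Every $\ZZ_\ell$-sheaf $\F$ in $\Sh_S(X)$ is a quotient of a torsion free one, namely its preimage under
\[ \F/\F_{\rm tors}\oplus\ZZ_\ell[\F/\ell^r]\longrightarrow\F/\F_{\rm tors}\oplus\F/\ell^r,\qquad r\gg0, \]
where $\ZZ_\ell[-]$ is the free module on a sheaf of finite sets. So we may suppose $\F=\Lambda\otimes_{\ZZ_\ell}\mathcal P$ with $\mathcal P$ torsion free, and then $c\in\Hom_{\ZZ_\ell}(\mathcal P,\G[q])$. We show that such a class is killed by an epimorphism $\mathcal P'\to\mathcal P$ with $\mathcal P'$ torsion free. By d\'evissage we may assume $\ell\G=0$, so that $c\in\Hom_{\FF_\ell}(\mathcal P/\ell,\G[q])$. By the theorem for $\FF_\ell$ this is a Yoneda extension class, so an epimorphism $\mathcal Q\to\mathcal P/\ell$ kills it. Take for $\mathcal P'$ a torsion free sheaf mapping onto $\mathcal Q\times_{\mathcal P/\ell}\mathcal P$.
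\end{proof}

\section{On singular strata}\label{sec:singular}
Let $k$ be finite and $\Lambda=E$; a bar denotes base change to $\bar k$. Let $F_3$ and $F_4$ be ternary forms defining a smooth plane cubic $C$ and a quartic $Q$ that meet transversally. Put
\[ X=\{F_3+F_4=0\}\subset\A^3. \]

\begin{proposition}
The variety $X$ is a normal affine surface, and theorem~\ref{th:main} fails for $X$ with a single stratum.
\end{proposition}

\begin{proof}
The blow-up $\tilde X$ of $X$ at the origin is given, in the total space of $\OO_{\PP^2}(-1)$ with fiber coordinate $\lambda$, by $F_3+\lambda F_4=0$. It is smooth by transversality, and its exceptional curve is $C$. So $X$ is a hypersurface with one singular point, and it is normal.

The surface $\tilde X$ contains $\PP^2\minus Q$ as a dense open set, so its geometric $H^1$ is pure of weight $2$ and maps to zero in $H^1(\bar C,E)$. The exact sequence of the blow-up thus gives an injection
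\[ H^1(\bar C,E)\into H^2(\bar X,E). \]
Let $\F$ be the pullback to $X$ of the sheaf $H^1(\bar C,E)^\vee$ on $\Spec k$. It is pure of weight $-1$. The injection is a nonzero Frobenius-invariant class $\bar c\in H^2(\bar X,\F)$, which lifts to a class $c\in H^2(X,\F)$. We show that $c$ is not effaceable, so that $(\dagger)$ fails.

Suppose that a monomorphism of lisse sheaves $\F\into\G$ kills $c$. Extend scalars to $\bar\QQ_\ell$ and fix $\iota:\bar\QQ_\ell\simeq\mathbf C$. Irreducible lisse sheaves on a normal variety over $k$ are $\iota$-pure (\cite[VII.7--8]{Lafforgue}, \cite[1.5--1.9]{Finitude}). So $\G$ has an increasing weight filtration $W$ by lisse subsheaves \cite[3.4.1]{WeilII}. Dividing by $W_{<-1}\G$, we may suppose that $\G_0:=W_{\le-1}\G$ is pure of weight $-1$. It contains $\F$, and the weights of $\G/\G_0$ are $>-1$.

As $X$ is normal, $H^1(\bar X,\G/\G_0)$ injects into the cohomology of the smooth locus, so its weights are $>0$ by \cite[3.3.5, 3.3.10]{WeilII}. Since $\bar c$ has weight $0$, it already vanishes in $H^2(\bar X,\G_0)$. But a pure lisse sheaf on a normal variety is geometrically semisimple \cite[3.4.1\,(iii)]{WeilII}. So $\F$ is a direct summand of $\G_0$ on $\bar X$, and $\bar c=0$. This is a contradiction.
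\end{proof}

\end{document}
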